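\documentclass[prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Sharp limits on screening the Reissner-Nordstr\"{o}m charge by
positive-energy matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static spherical matter of arbitrary thickness, anisotropy and charge profile
is placed around a Reissner-Nordstr\"{o}m black hole of mass $m$ and charge
$Q$. For positive-energy matter with non-positive trace we find all the
exterior geometries that can result. Under this condition, and also under the
dominant energy condition, we obtain the smallest radius within which the
charge can be cancelled. The dominant energy condition further implies the
sharp bound $M\geq 0.9512\ldots\,m$ on the total mass, and for every $Q\neq 0$
the unique lightest geometry contains an explicit thick layer. We also find the
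exact radius beyond which a causal thin screen can be radially stable, and show
that radially stable screens of orbiting positive-mass dust exist precisely for
$M>m$.
\end{abstract}

\maketitle

\section{Introduction}

The charge of a black hole is read off from a flux at infinity, so that
oppositely charged matter in between can conceal it. Such matter is pulled
inward by both gravity and the Coulomb force, and only its own stresses can
hold it in place. Since energy conditions limit these stresses, they should
also limit how small and how light a screened black hole can be.

Neutral thin shells around a black hole were treated with Israel's formalism
\cite{Israel} by Frauendiener, Hoenselaers and Konrad \cite{FHK} and by Brady,
Louko and Poisson \cite{BLP}, and their causal stability threshold was
revisited by Idrissov \cite{Idr}. The radial stability of charged shells was
examined in \cite{ES,Dyson}. Mazharimousavi and Halilsoy \cite{MH} cancelled
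the Reissner-Nordstr\"{o}m (RN) charge with a thin shell of dust at rest, at
the price of a negative mass, and Culetu's screen \cite{Cul} is exotic as well.
Bi\v{c}\'{a}k and G\"{u}rlebeck \cite{BG} had shown, for the outer shell of a
spherical condenser, that pressure removes the need for exotic matter. For a
single thin shell around an extremal field they found the masses and the radii,
$a\geq (3+\sqrt{5})m/2$, allowed by the dominant energy condition (DEC). For
thick matter, sharp upper bounds on compactness with a regular centre are due
to Andr\'{e}asson \cite{A1,A2} and to Karageorgis and Stalker \cite{KS}, while
Andr\'{e}asson and Riojas \cite{AR} obtained a sharp lower bound for neutral
shells. Fajman and Seer \cite{FS} constructed Vlasov shells around an RN black
hole for small charges of like sign, which do not screen. The no-short-hair
theorem of N\'{u}\~{n}ez, Quevedo and Sudarsky \cite{NQS} implies that a screen
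with non-positive trace extends beyond $3r_{e}/2$, where $r_{e}$ is the horizon
radius, and Hod \cite{Hod} replaced this radius by that of the photon sphere.
As for the total mass $M$, the charged Penrose inequality
$2M\geq r_{e}+Q^{2}/r_{e}$ holds when there is no charged matter outside the
horizon \cite{Hay,KWY}. McCormick \cite{McC} showed with initial data that it
can fail in the presence of opposite charges. A version with the horizon charge
has been considered for static hairy black holes in \cite{MY}.

In this paper we solve the screening problem for static spherical matter
without prescribing its profile or its equation of state. The tool is a
comparison of the actual geometry with that of the bare black hole. It shows
that, for non-positive trace, any distribution of matter has the same exterior
as a single thin shell at its outer edge obeying the same energy condition. It
also gives the least possible outer radius of a screen, Eq.~(\ref{Rstar}). For
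an extremal hole and non-positive trace this is $(2+\sqrt{3})r_{e}$, to be
compared with $3r_{e}/2$. Under the DEC thin shells are no longer optimal for
the mass. We find the least possible mass for every $Q$, Eq.~(\ref{Mbound}),
and with it the inequality
\begin{equation}
M\geq \frac{C}{2}\left( r_{e}+\frac{Q^{2}}{r_{e}}\right) ,\qquad
C=0.9512\ldots ,  \label{Penrose}
\end{equation}
in which $Q$ is the horizon charge, arbitrary charged matter is allowed
outside, and $C$ is optimal. To our knowledge these results are new. The thin
shell of \cite{BG} is recovered as one of the equality cases of the radius
bound. Lastly we determine at which radii a thin screen of positive energy can
be radially stable.

\section{The Formalism}

Outside the event horizon $r=r_{e}$ we take, in geometrical units,
\begin{equation}
ds^{2}=-N^{2}(r)dt^{2}+\frac{dr^{2}}{h^{2}(r)}+r^{2}d\Omega ^{2},\qquad N,h>0.
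\end{equation}
The density $\rho $, the radial pressure $p$ and the tangential pressure
$p_{T}$ always refer to the \emph{total} source, Maxwell field included. They
are piecewise $C^{1}$, and any bounded range of $r$ may contain finitely many
thin shells, with surface density $\sigma $ and pressure $P$. We define
\begin{equation}
s=8\pi r^{2}p,\qquad k=h\left( 1+\frac{rN^{\prime }}{N}\right) .
\end{equation}
The field equations are
\begin{equation}
\left( r-rh^{2}\right) ^{\prime }=8\pi r^{2}\rho ,\qquad 2hk=1+h^{2}+s,\qquad
p^{\prime }=-(\rho +p)\frac{N^{\prime }}{N}+\frac{2}{r}(p_{T}-p).  \label{EE}
\end{equation}
The last of them reads
$rs^{\prime }=-2s-8\pi r^{2}(\rho +p)(k/h-1)+16\pi r^{2}(p+p_{T})$. Combining
the first two, and then differentiating the second, we obtain
\begin{equation}
rh^{\prime }=k-h-\frac{4\pi r^{2}}{h}(\rho +p),\qquad
rk^{\prime }=\frac{1-k^{2}}{h}+\frac{8\pi r^{2}}{h}(p+p_{T}).  \label{hk}
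\end{equation}
At a thin shell $r=a$ the junction conditions \cite{Israel} are
\begin{equation}
\lbrack h]=-4\pi a\sigma ,\qquad \lbrack k]=8\pi aP,  \label{jump}
\end{equation}
where a bracket means the outer value minus the inner one.

The energy conditions will be used in the form
\begin{equation}
\rho +p\geq 0,\quad 2(p+p_{T})\leq \gamma (\rho +p);\qquad \sigma \geq 0,\quad
2P\leq \gamma \sigma ,  \label{EC}
\end{equation}
with a constant $0\leq \gamma \leq 2$. A radial electric or magnetic field
contributes to neither $\rho +p$ nor $p+p_{T}$, so (\ref{EC}) restricts the
matter alone and leaves its charge profile free. Dust at rest with non-negative
density has $\gamma =0$. The value $\gamma =1$ expresses non-positive trace,
$p+2p_{T}\leq \rho $, which holds for collisionless particles and for
Yang-Mills fields. The DEC implies (\ref{EC}) with $\gamma =2$. The assumption
$h>0$ is harmless in an asymptotically flat exterior, because $\rho +p\geq 0$
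and $\sigma \geq 0$ make the area radius a concave, unbounded, and hence
increasing function of the affine parameter on outgoing radial light rays.

We suppose that next to the horizon the geometry is RN with $0<|Q|\leq m$ and
$r_{e}=m+\sqrt{m^{2}-Q^{2}}$. Matter that touches the horizon is included at
the end of this section. The index $1$ denotes the bare black hole, continued
to all $r>r_{e}$:
\begin{equation}
h_{1}^{2}=1-\frac{2m}{r}+\frac{Q^{2}}{r^{2}},\qquad
k_{1}=\frac{1-m/r}{h_{1}}\geq 1,\qquad s_{1}=-\frac{Q^{2}}{r^{2}}.
\end{equation}
The function $h_{1}$ increases from $0$ to $1$. Which geometries can be reached
from this one by adding matter that obeys (\ref{EC})?

To answer this we put $\kappa =1+2\gamma $ and introduce
\begin{equation}
W=k+\gamma h=U(h)+\frac{s}{2h},\qquad U(h)=\frac{1+\kappa h^{2}}{2h}.
\label{W}
\end{equation}
For $\gamma =1$, $4W^{2}$ is the function that is bounded by a constant in
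\cite{KS,A2}, and the level curves of $W$ are the thin-shell curves of
\cite{Rio,AR}. Here we shall bound $W$ by its RN value at the same radius. From
(\ref{hk}) and (\ref{EC}),
\begin{equation}
rh^{\prime }\leq W-(1+\gamma )h,\qquad
rW^{\prime }\leq G(W,h)\equiv \frac{1-W^{2}}{h}+3\gamma W-\gamma \kappa h.
\label{ineq}
\end{equation}
The second relation is an equality exactly where
$2(p+p_{T})=\gamma (\rho +p)$, and both are equalities for $(h_{1},W_{1})$. By
(\ref{jump}), $h$ and $W$ can only jump downward. The differences $x=h-h_{1}$
and $y=W-W_{1}$ therefore have non-positive jumps and satisfy
\begin{equation}
rx^{\prime }\leq y-(1+\gamma )x,\qquad ry^{\prime }\leq \alpha y+\beta x,
\label{xy}
\end{equation}
in which
\begin{equation}
\alpha =3\gamma -\frac{W+W_{1}}{h},\qquad
\beta =\frac{W_{1}^{2}-1}{hh_{1}}-\gamma \kappa .
\end{equation}
The sign of $\beta $ is controlled by
\begin{equation}
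\Lambda (r)\equiv W_{1}^{2}-1-\gamma \kappa h_{1}^{2}\geq
\gamma h_{1}\left( 2-(1+\gamma )h_{1}\right) ,  \label{Lam}
\end{equation}
where we used $W_{1}\geq 1+\gamma h_{1}$.

Assume that $\Lambda \geq 0$ on $(r_{e},R]$, and write $x^{+}=\max (x,0)$ and
$y^{+}=\max (y,0)$. Wherever $x\leq 0$ we have
$\beta \geq \Lambda /h_{1}^{2}\geq 0$, so that $\beta x\leq |\beta |x^{+}$ for
either sign of $x$. Hence, almost everywhere,
\begin{equation}
r(x^{+})^{\prime }\leq y^{+},\qquad
r(y^{+})^{\prime }\leq \alpha y^{+}+|\beta |x^{+}.  \label{plus}
\end{equation}
The sum $x^{+}+y^{+}$ vanishes near the horizon and has no upward jumps, and
the coefficients are bounded away from the horizon. By Gronwall's inequality
the sum vanishes throughout. This proves the comparison inequalities
\begin{equation}
h\leq h_{1}\quad \text{and}\quad W\leq W_{1}\quad \text{on }(r_{e},R],\qquad
\text{if }\Lambda \geq 0\text{ on }(r_{e},R].  \label{comp}
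\end{equation}
They hold on both sides of any shell, including one at $R$.

The case of equality is rigid. Since $\beta x\leq 0$ we have
$ry^{\prime }\leq \alpha y$, so that $y$ stays negative once it is negative. If
$y$ vanishes on the outer side of $r=R$, it therefore vanishes on all of
$(r_{e},R)$, and (\ref{xy}) gives $\beta x=0$ there. Thus
\begin{equation}
\Lambda >0\text{ on }(r_{e},R)\ \text{ and }\ W(R+0)=W_{1}(R)\quad
\Longrightarrow \quad \text{the geometry is RN for }r<R.  \label{rigid}
\end{equation}

Now let the matter end at $r=R$, and denote by the index $2$ the exterior RN
geometry, with $h_{2}^{2}=1-2M/r+Q_{2}^{2}/r^{2}>0$ for $r\geq R$. If
$\gamma \leq 1$, then (\ref{Lam}) gives $\Lambda \geq 0$ at all radii, and
(\ref{comp}) requires
\begin{equation}
h_{2}\leq h_{1},\qquad \frac{1-M/R}{h_{2}}+\gamma h_{2}\leq
\frac{1-m/R}{h_{1}}+\gamma h_{1}\qquad \text{at }r=R.  \label{class}
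\end{equation}
According to (\ref{jump}), these are just the conditions for one thin shell at
$R$ between the geometries $1$ and $2$ to obey (\ref{EC}). We conclude that
\emph{for $\gamma \leq 1$ an exterior $(M,Q_{2})$ can be produced by matter
obeying (\ref{EC}) in $r\leq R$ if and only if (\ref{class}) holds}. For
$1<\gamma \leq 2$ the same is true as long as $\Lambda \geq 0$ on $(r_{e},R]$.

It remains to include hair that reaches a regular non-degenerate horizon. By
this we mean that $h(r_{e})=0$ and that $\rho $ and $p$ are $C^{1}$ up to
$r_{e}$, where $\rho +p=0$ and $0<8\pi r_{e}^{2}\rho <1$. In this case we
\emph{define}
\begin{equation}
Q^{2}=8\pi r_{e}^{4}\rho (r_{e}),\qquad 2m=r_{e}+\frac{Q^{2}}{r_{e}}.
\label{eff}
\end{equation}
This $Q$ is the usual charge if only the Maxwell field contributes to
$\rho (r_{e})$. Let $\xi =r-r_{e}$. From (\ref{EE}), both $h^{2}$ and
$h_{1}^{2}$ equal $(1-Q^{2}/r_{e}^{2})\xi /r_{e}+O(\xi ^{2})$, while
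$s-s_{1}=O(\xi )$. It follows that $x=O(\xi ^{3/2})$, $y=O(\xi ^{1/2})$ and
\begin{equation}
\frac{\alpha }{r}=-\frac{1}{\xi }+O(1),\qquad
\frac{\beta }{r}=\frac{r_{e}}{4\xi ^{2}}+O(\xi ^{-1}).
\end{equation}
For $Z=y^{+}+r_{e}x^{+}/(2\xi )$ the inequalities (\ref{plus}) then give
$Z^{\prime }\leq \left( -\frac{1}{2\xi }+O(1)\right) Z\leq 0$ at small $\xi $.
Since $Z\geq 0$ and $Z\rightarrow 0$ at the horizon, $x^{+}$ and $y^{+}$ vanish
near $r_{e}$. This was the only property of the horizon needed above, so
(\ref{comp}), (\ref{rigid}) and the bounds that follow apply to such hair as
well.

\section{Bounds on the radius and the mass}

We call the matter a \emph{screen} of radius $R$ if the geometry is
Schwarzschild for $r>R$. Then $W_{2}=U(h_{2})$, and where (\ref{comp}) applies
we have
\begin{equation}
h_{2}\leq h_{1},\qquad
U(h_{2})\leq W_{1}=U(h_{1})-\frac{Q^{2}}{2R^{2}h_{1}}\qquad \text{at }r=R.
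\label{scr}
\end{equation}
The function $U$ decreases until $h=1/\sqrt{\kappa }$, where it has its minimum
$\sqrt{\kappa }$. Hence (\ref{scr}) requires both $\sqrt{\kappa }h_{1}>1$ and
$W_{1}\geq \sqrt{\kappa }$. The latter is
$(\sqrt{\kappa }h_{1}-1)^{2}\geq Q^{2}/R^{2}$, and together they amount to
\begin{equation}
\sqrt{\kappa }\,h_{1}(R)\geq 1+\frac{|Q|}{R}.  \label{cond}
\end{equation}
For $\gamma =0$ this is impossible. The negative density found for thin dust in
\cite{BG,MH} is thus unavoidable for dust at rest of any thickness. For
$\gamma >0$, squaring (\ref{cond}) gives
$\gamma R^{2}-(\kappa m+|Q|)R+\gamma Q^{2}\geq 0$. This polynomial is negative
at $r_{e}$, so (\ref{cond}) is equivalent to
\begin{equation}
R\geq R_{\ast }\equiv
\frac{\kappa m+|Q|+\sqrt{(\kappa m+|Q|)^{2}-4\gamma ^{2}Q^{2}}}{2\gamma }.
\label{Rstar}
\end{equation}

To establish (\ref{Rstar}) for all $\gamma \leq 2$ we must check that
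(\ref{comp}) applies to every would-be screen with $R\leq R_{\ast }$. From
$k_{1}\geq 1$ we have $|Q|/r\leq m/r\leq 1-h_{1}$. Equality in (\ref{cond}) at
$R_{\ast }$ then gives
\begin{equation}
h_{1}(R_{\ast })\leq \frac{2}{1+\sqrt{\kappa }}<\frac{2}{1+\gamma },
\end{equation}
because $\sqrt{1+2\gamma }>\gamma $. By (\ref{Lam}), $\Lambda >0$ on
$(r_{e},R_{\ast }]$, as required.

Conversely, for any $R\geq R_{\ast }$ the solutions of (\ref{scr}) are given by
\begin{equation}
\frac{W_{1}-\sqrt{W_{1}^{2}-\kappa }}{\kappa }\leq \sqrt{1-\frac{2M}{R}}\leq
\frac{W_{1}+\sqrt{W_{1}^{2}-\kappa }}{\kappa }\equiv \bar{h},\qquad
W_{1}=W_{1}(R).  \label{window}
\end{equation}
Here $\bar{h}<h_{1}$, since $\sqrt{\kappa }h_{1}>1$ and $U(h_{1})>W_{1}$. Each
of these masses is realized by a thin shell at $R$. Its pressure is positive,
because for $h_{2}<h_{1}<1$
\begin{equation}
k_{2}=\frac{1+h_{2}^{2}}{2h_{2}}>\frac{1+h_{1}^{2}}{2h_{1}}>k_{1}.
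\label{Ppos}
\end{equation}
Thus $0<2P\leq \gamma \sigma $, and all the standard energy conditions hold. At
$R=R_{\ast }$ we must have $W_{2}=W_{1}=\sqrt{\kappa }$ and
$h_{2}=1/\sqrt{\kappa }$, so that (\ref{rigid}) applies. We have shown that
\emph{for $0<\gamma \leq 2$ a screen of radius $R$ exists if and only if
$R\geq R_{\ast }$, and the only geometry with $R=R_{\ast }$ is that of the
single thin shell with}
\begin{equation}
M=\frac{\gamma R_{\ast }}{\kappa },\qquad
4\pi R_{\ast }^{2}\sigma =\frac{|Q|}{\sqrt{\kappa }},\qquad 2P=\gamma \sigma .
\label{minshell}
\end{equation}
For $\gamma \leq 1$, moreover, (\ref{window}) lists all possible masses of a
screen of radius $R$. As $|Q|$ grows from $0$ to $m$, $R_{\ast }$ grows from
$3m$ to $(2+\sqrt{3})m$ for $\gamma =1$, and from $5m/2$ to $(3+\sqrt{5})m/2$
under the DEC.

The bound stays sharp if thin shells are forbidden. Start from RN at a radius
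$a>R_{\ast }$ and continue with $rh^{\prime }=-1/\varepsilon $ and
$rW^{\prime }=G$. With $h$ as the independent variable this system is
$d\ln r/dh=-\varepsilon $, $dW/dh=-\varepsilon G$, which is regular at
$\varepsilon =0$. In that limit $s=2hW-1-\kappa h^{2}$ is negative for
$\bar{h}<h\leq h_{1}$ and has a simple zero at $\bar{h}$. For small
$\varepsilon >0$ it therefore reaches zero at $r=a+O(\varepsilon )$, where a
Schwarzschild exterior can be attached with no surface layer. By (\ref{hk}),
$\rho +p>0$ in between. Setting the enclosed charge $q$ by
\begin{equation}
q^{2}=-r^{2}s,  \label{split}
\end{equation}
the source becomes a Maxwell field plus matter with density $\rho +p$, no
radial pressure, and tangential pressure $\gamma (\rho +p)/2$.

We turn to the mass. For $\gamma =1$ every screen has
\begin{equation}
M>m.  \label{Mm}
\end{equation}
Indeed, $W_{2}\leq W_{1}$ for all $r>R$, and the expansions
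$W_{1}=2-m/r+O(r^{-2})$ and $W_{2}=2-M/r+O(r^{-2})$ give $M\geq m$. If $M=m$,
then $h_{2}^{2}<h_{1}^{2}<1-m/r$. In this range $(1-m/r)/h+h$ decreases with
$h$, which would give $W_{2}>W_{1}$.

Under the DEC the total mass can be smaller than $m$ \cite{BG}, because the
screen removes field energy. How much smaller can it be? For the rest of this
section $\gamma =2$ and $\kappa =5$. The source is any one obeying the DEC for
which $M=\lim_{r\rightarrow \infty }r(1-h^{2})/2$ is finite. It may extend to
infinity and may have any total charge.

We first construct the optimal geometry. Now $\Lambda >0$ for $h_{1}<2/3$,
while $\Lambda \rightarrow -2$ at infinity. Let $r_{\mathrm{in}}$ be the
smallest radius outside the horizon at which $\Lambda =0$, that is,
\begin{equation}
W_{1}^{2}=1+10h_{1}^{2},
\end{equation}
and let $h_{\mathrm{in}}\geq 2/3$ and $W_{\mathrm{in}}\geq 7/3$ be the RN values
there. We keep RN for $r\leq r_{\mathrm{in}}$ and continue with a layer in
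which
\begin{equation}
W=\sqrt{1+10h^{2}},\qquad rW^{\prime }=G(W,h)=6W-20h.  \label{layer}
\end{equation}
On this curve $s=2hW-1-5h^{2}$ is negative exactly when $15h^{4}-6h^{2}-1<0$,
or
\begin{equation}
h<h_{\mathrm{out}}\equiv \sqrt{\frac{3+2\sqrt{6}}{15}}.
\end{equation}
Since $s_{1}<0$, we have $h_{\mathrm{in}}<h_{\mathrm{out}}$. Also $3W>10h$ for
$h^{2}<9/10$, so $h$ increases with $r$ and reaches $h_{\mathrm{out}}$. The
solution of (\ref{layer}) is
\begin{equation}
r=r_{\mathrm{in}}\frac{\Phi (h)}{\Phi (h_{\mathrm{in}})},\qquad
\Phi (h)=\left( \sqrt{1+10h^{2}}+\sqrt{10}\,h\right) ^{-\sqrt{10}/2}
\left( 3\sqrt{1+10h^{2}}-10h\right) ^{-3/2},
\end{equation}
as one checks from $d\ln \Phi /dW=1/(6W-20h)$. At the radius $r_{\mathrm{out}}$
where $h=h_{\mathrm{out}}$ we have $s=0$, and we attach the Schwarzschild
geometry of mass
\begin{equation}
M_{\ast }=\frac{r_{\mathrm{out}}}{2}\left( 1-h_{\mathrm{out}}^{2}\right)
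=\frac{6-\sqrt{6}}{15}\,\frac{\Phi (h_{\mathrm{out}})}{\Phi (h_{\mathrm{in}})}
\,r_{\mathrm{in}}.  \label{Mstar}
\end{equation}
Both $h$ and $k$ are continuous, so there is no thin shell. In the layer
$rW^{\prime }=G$ means $p_{T}=\rho $, and (\ref{hk}) gives
\begin{equation}
4\pi r^{2}(\rho +p)=\frac{3}{5}\left( 5hW-5h^{2}-W^{2}\right) >0,
\end{equation}
because $\sqrt{10}<W/h\leq 7/2$ for $h\geq 2/3$. As $p\leq 0$, the DEC holds.
It also holds for the matter part alone, defined by (\ref{split}).

Next we prove that no other geometry is as light. Along the one just
constructed, $W$ increases strictly from $W_{\mathrm{in}}$ to $3$ as $r$ runs
from $r_{\mathrm{in}}$ to infinity. We may therefore regard its radius and its
$h$ as functions $r_{\ast }(W)$ and $h_{\ast }(W)$, with
\begin{equation}
\frac{d\ln r_{\ast }}{dW}=\frac{1}{G(W,h_{\ast })}>0.  \label{rstar}
\end{equation}
For $W<W_{\mathrm{in}}$ we set $r_{\ast }(W)=r_{\mathrm{in}}$. The essential
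property is that, for $W_{\mathrm{in}}\leq W<3$,
\begin{equation}
G(W,h)<G(W,h_{\ast })\qquad \text{if }h\neq h_{\ast }\text{ and }
2hW-1-5h^{2}\leq 0.  \label{key}
\end{equation}
It follows from the identity
\begin{equation}
G(W,h_{\ast })-G(W,h)=(h_{\ast }-h)\left( \frac{W^{2}-1}{hh_{\ast }}-10\right) .
\end{equation}
In the layer the right side is $10(h_{\ast }-h)^{2}/h$. In the Schwarzschild
part $h_{\ast }>h_{\mathrm{out}}$ and $W=U(h_{\ast })$, which imply
$W^{2}-1<10h_{\ast }^{2}$. The roots of $2hW-1-5h^{2}$ are then $h_{\ast }$ and
$1/(5h_{\ast })<h_{\ast }$, so there are two cases. If $h>h_{\ast }$, both
factors are negative. If $h\leq 1/(5h_{\ast })$, both are positive, the second
being at least $5W^{2}-15>0$. This proves (\ref{key}).

Consider first a geometry with $s\leq 0$ everywhere, and define
\begin{equation}
J(r)=\frac{r_{\ast }(W(r))}{r},\qquad r>r_{\mathrm{in}}.
\end{equation}
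By (\ref{comp}) we have $W(r_{\mathrm{in}}+0)\leq W_{\mathrm{in}}$, so $J$
starts at $1$. As long as $W<3$, the function $J$ cannot increase. This is
clear where $W\leq W_{\mathrm{in}}$ and at shells, and elsewhere (\ref{ineq}),
(\ref{rstar}) and (\ref{key}) give
\begin{equation}
\frac{rJ^{\prime }}{J}\leq \frac{G(W,h)}{G(W,h_{\ast })}-1\leq 0.  \label{J}
\end{equation}
Since $r_{\ast }\rightarrow \infty $ as $W\rightarrow 3$, the bound $J\leq 1$
keeps $W$ below $3$ at every finite radius. Now $|s|\leq 8\pi r^{2}\rho $ is
integrable at infinity, so $rs\rightarrow 0$ along some sequence
$r\rightarrow \infty $. On this sequence (\ref{W}) gives
$W=3-2M/r+o(r^{-1})$, where $M\geq r_{e}/2>0$. Likewise
$(3-W)r_{\ast }(W)\rightarrow 2M_{\ast }$ as $W\rightarrow 3$. Hence
$J\rightarrow M_{\ast }/M$, and $M\geq M_{\ast }$. If $M=M_{\ast }$, then
$J\equiv 1$. This fixes $W$ for $r>r_{\mathrm{in}}$, after which (\ref{J}) and
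(\ref{key}) fix $h$, and (\ref{rigid}) fixes the geometry for
$r<r_{\mathrm{in}}$.

The general case reduces to this one. Near the horizon $s<0$. If $s$ does not
remain negative, let $r_{0}$ be the first radius at which it reaches or jumps
over zero. If this happens through a shell, multiply $\sigma $ and $P$ of that
shell by a common factor in $(0,1]$ such that $s=0$ on its outer side. Then
discard the rest of the source and continue with a Schwarzschild exterior. The
new geometry obeys the DEC and has $s\leq 0$. Its mass is at most $M$, because
$r(1-h^{2})$ is non-decreasing. The two masses are equal only if the discarded
density, and hence by the DEC the whole discarded source, vanishes. Therefore
\emph{under the DEC}
\begin{equation}
M\geq M_{\ast }(m,Q),  \label{Mbound}
\end{equation}
\emph{with equality only for the thick layer (\ref{layer})}. In particular no
arrangement of finitely many thin shells is optimal. The bare black hole is
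itself an admissible geometry, so $M_{\ast }<m$ for every $Q\neq 0$.

Finally we eliminate $Q$. For $|Q|=m$ one has $W_{1}=1+2h_{1}$, so that
$h_{\mathrm{in}}=2/3$, $r_{\mathrm{in}}=3m$ and $W_{\mathrm{in}}=7/3$. The
layer then ends at $r_{\mathrm{out}}\simeq 4.02m$. For any other $Q$ we have
$1/\sqrt{3}<h_{1}(3m)<2/3$. Thus (\ref{comp}) applies up to $r=3m$ and yields
\begin{equation}
W(3m+0)\leq \frac{2}{3h_{1}(3m)}+2h_{1}(3m)\leq \frac{7}{3}.
\end{equation}
This is the only initial condition needed to repeat the argument with the
function $r_{\ast }$ of the extremal layer. Consequently
\begin{equation}
M\geq M_{\ast }(m,m)=Cm,\qquad
C=\frac{6-\sqrt{6}}{5}\,\frac{\Phi (h_{\mathrm{out}})}{\Phi (2/3)}
=0.9512\ldots ,
\end{equation}
which is (\ref{Penrose}). Equilibrium is essential here. A light screening
shell that is only momentarily at rest close to the horizon has $M$ close to
$r_{e}/2$, which is $m/2$ in the extremal case.

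\section{Stability analysis}

We now restrict attention to a thin screen of radius $a$ with $\sigma >0$, so
that $h_{2}<h_{1}$ and, by (\ref{Ppos}), $P>0$. Following \cite{BLP,ES}, we let
$a$ depend on the proper time. The proper mass $\mu =4\pi a^{2}\sigma $ obeys
\begin{equation}
\frac{\mu }{a}=\sqrt{h_{1}^{2}+\dot{a}^{2}}-\sqrt{h_{2}^{2}+\dot{a}^{2}},\qquad
\mu ^{\prime }=-8\pi aP.  \label{dyn}
\end{equation}
Once the equation of state is given, this takes the form $\dot{a}^{2}+V(a)=0$.
At equilibrium $V=V^{\prime }=0$, and we call the shell stable if
$V^{\prime \prime }>0$. We substitute $\dot{a}^{2}=-V$ in (\ref{dyn}),
differentiate twice, and use $(ah_{i})^{\prime }=k_{i}$ and
$ak_{i}^{\prime }=(1-k_{i}^{2})/h_{i}$ from (\ref{hk}). At equilibrium the
result is
\begin{equation}
D\equiv \frac{a^{2}}{2}\left( \frac{1}{h_{2}}-\frac{1}{h_{1}}\right)
V^{\prime \prime }=a\mu ^{\prime \prime }+\frac{k_{1}^{2}-1}{h_{1}}
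-\frac{k_{2}^{2}-1}{h_{2}},  \label{D}
\end{equation}
and stability means $D>0$.

For a fluid with $dP/d\sigma =\omega $ one has
$\mu ^{\prime \prime }=-8\pi P+16\pi \omega (\sigma +P)$. With (\ref{jump}) this
gives
\begin{equation}
D=\Psi _{1}-\Psi _{2}-16\pi a(1-\omega )(\sigma +P),\qquad
\Psi _{i}=\frac{k_{i}^{2}-1}{h_{i}}-k_{i}+4h_{i}.
\end{equation}
Hence some causal value $0<\omega \leq 1$ makes the shell stable if and only if
$\Psi _{1}>\Psi _{2}$. On the Schwarzschild side $\Psi _{2}=\psi (h_{2})$,
where
\begin{equation}
\psi (h)=\frac{1-4h^{2}+15h^{4}}{4h^{3}},\qquad
\frac{d\psi }{dh}=\frac{(3h^{2}-1)(5h^{2}+3)}{4h^{4}}.
\end{equation}
The minimum of $\psi $ is $\sqrt{3}$, at $h=1/\sqrt{3}$. Since $\Psi $
increases with $k$ for $k\geq 1>h$, the last inequality of (\ref{Ppos}) shows
that $\Psi _{1}<\psi (h_{1})$. If $3h_{1}^{2}\leq 1$, it follows that
$\Psi _{1}<\psi (h_{1})<\psi (h_{2})$, and no causal screen is stable. If
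$3h_{1}^{2}>1$, the best choice is $h_{2}=1/\sqrt{3}$, that is $M=a/3$, and the
condition becomes $\Psi _{1}>\sqrt{3}$.

In the latter region $\nu =k_{1}/h_{1}-1=(1-h_{1}^{2}-Q^{2}/a^{2})/(2h_{1}^{2})$
lies between $0$ and $1$, and $k_{1}^{2}-1=h_{1}^{2}\nu ^{2}-Q^{2}/a^{2}$.
Therefore
\begin{equation}
a\Psi _{1}^{\prime }=4(k_{1}-h_{1})
-\frac{(k_{1}^{2}-1)(3k_{1}-2h_{1})}{h_{1}^{2}}
\geq h_{1}\nu (1-\nu )(4+3\nu )>0.
\end{equation}
As $\Psi _{1}<\sqrt{3}$ at $3h_{1}^{2}=1$ and $\Psi _{1}\rightarrow 3$ at
infinity, the equation
\begin{equation}
\frac{m^{2}-Q^{2}}{a^{2}h_{1}^{3}}-\frac{1-m/a}{h_{1}}+4h_{1}=\sqrt{3}
\label{as}
\end{equation}
has exactly one root $a_{s}$ with $3h_{1}^{2}>1$.

For $a>a_{s}$ the shell with $M=a/3$ also obeys the DEC. To see this, suppose
that $P\geq \sigma $, which by (\ref{jump}) means
$k_{1}\leq 4/\sqrt{3}-2h_{1}$. Since $k_{1}\geq 1$, the number
$\lambda =\sqrt{3}h_{1}$ would satisfy $1<\lambda \leq 2-\sqrt{3}/2<13/10$.
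Replacing $k_{1}$ by its upper bound we would get
\begin{equation}
\Psi _{1}-\sqrt{3}\leq \frac{(\lambda -1)(10\lambda -13)}{\sqrt{3}\,\lambda }<0,
\end{equation}
a contradiction. Thus \emph{a radially stable thin screen with positive energy
and causal sound speed exists at radius $a$ if and only if $a>a_{s}$, and it
can then be chosen with $0<P<\sigma $}. In the extremal case
$a_{s}=(2+2/\sqrt{3})m$.

The smallest screen with non-positive trace can itself be stable. For
(\ref{minshell}) with $\gamma =1$, and with $\delta =|Q|/R_{\ast }$, we have
$\sqrt{3}\,(h_{1},k_{1},h_{2},k_{2})=(1+\delta ,2-\delta ,1,2)$. Equation
(\ref{D}) reduces to
\begin{equation}
D=2\sqrt{3}\,\delta \left( \omega -\frac{1}{1+\delta }\right) ,
\end{equation}
which is positive in the causal range $1/(1+\delta )<\omega \leq 1$.

Lastly, dust can screen after all if its particles are allowed to orbit. As in
Einstein's cluster \cite{Ein}, we take identical charged particles moving on
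great circles of the shell, equally in all directions, with specific angular
momentum $\ell $ and total rest mass $\mu _{0}>0$. Then
$\mu =\mu _{0}\sqrt{1+\ell ^{2}/a^{2}}$, and their speed is given by
$v^{2}=\ell ^{2}/(a^{2}+\ell ^{2})=2P/\sigma $. At equilibrium
\begin{equation}
v^{2}=\frac{k_{2}-k_{1}}{h_{1}-h_{2}},\qquad
a\mu ^{\prime \prime }=\frac{\mu }{a}v^{2}(3-v^{2})=(3-v^{2})(k_{2}-k_{1}).
\end{equation}
Fix any $M>m$. We have $k_{1}^{2}-1=(m^{2}-Q^{2})/(ah_{1})^{2}$ and
$k_{2}^{2}-1=M^{2}/(ah_{2})^{2}$, while $h_{1}-h_{2}=(M-m)/a+O(a^{-2})$. It
follows that
\begin{equation}
v^{2}=\frac{M^{2}-m^{2}+Q^{2}}{2(M-m)a}+O(a^{-2}),\qquad
D=\frac{M^{2}-m^{2}+Q^{2}}{2a^{2}}+O(a^{-3}).
\end{equation}
For all sufficiently large $a$ we thus have $\sigma >0$ and $0<v<1$, which
determine $\mu _{0}$ and $\ell $, and also $D>0$. Conversely, this matter obeys
(\ref{EC}) with $\gamma =1$, so (\ref{Mm}) applies. Hence \emph{a radially
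stable screen of orbiting positive-mass dust with total mass $M$ exists if and
only if $M>m$}.

\section{Conclusion}

Ordinary matter can hide the charge of any RN black hole, within limits that do
not depend on how it is arranged. Its outer radius is at least $R_{\ast }$, and
the smallest screen is a single thin shell. With non-positive trace the
possible exteriors are exactly those in (\ref{class}), and screening always
adds mass. Under the DEC static matter can lower the total mass, but by less
than five percent, and the lightest configuration is the thick layer
(\ref{layer}). Since only the total stress tensor entered the proofs, the
bounds apply equally to magnetic charge and, through (\ref{eff}), to Yang-Mills
or other hair obeying the stated conditions.

All of this assumes spherical symmetry. The stability results concern only the
radial motion of a thin shell as a whole, and we have not examined the
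stability of the thick layer. Pitre, Schneider and Poisson \cite{PSP} have
found growing nonradial modes for self-gravitating thin shells, and a thin
charged screen may have them too. Whether some screen is stable against all
perturbations, and whether (\ref{Penrose}) holds for static black holes without
spherical symmetry, are questions that we leave open.

\begin{thebibliography}{99}

\bibitem{Israel} W. Israel, Nuovo Cimento B \textbf{44}, 1 (1966);
\textbf{48}, 463(E) (1967).

\bibitem{FHK} J. Frauendiener, C. Hoenselaers and W. Konrad, Class. Quantum
Grav. \textbf{7}, 585 (1990).

\bibitem{BLP} P. R. Brady, J. Louko and E. Poisson, Phys. Rev. D \textbf{44},
1891 (1991).

\bibitem{Idr} A. Idrissov, arXiv:2610.17629.

\bibitem{ES} E. F. Eiroa and C. Simeone, Phys. Rev. D \textbf{83}, 104009
(2011), arXiv:1102.1683.

\bibitem{Dyson} S. H. Mazharimousavi, arXiv:2602.17728.

\bibitem{MH} S. H. Mazharimousavi and M. Halilsoy, arXiv:1503.05587.

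\bibitem{Cul} H. Culetu, arXiv:1508.01102.

\bibitem{BG} J. Bi\v{c}\'{a}k and N. G\"{u}rlebeck, Phys. Rev. D \textbf{81},
104022 (2010), arXiv:1008.1137.

\bibitem{A1} H. Andr\'{e}asson, J. Differential Equations \textbf{245}, 2243
(2008), arXiv:gr-qc/0702137.

\bibitem{A2} H. Andr\'{e}asson, Commun. Math. Phys. \textbf{288}, 715 (2009),
arXiv:0804.1882.

\bibitem{KS} P. Karageorgis and J. G. Stalker, Class. Quantum Grav.
\textbf{25}, 195021 (2008), arXiv:0707.3632.

\bibitem{AR} H. Andr\'{e}asson and M. Riojas, arXiv:2612.51001.

\bibitem{FS} D. Fajman and H. Seer, arXiv:2506.21293.

\bibitem{NQS} D. N\'{u}\~{n}ez, H. Quevedo and D. Sudarsky, Phys. Rev. Lett.
\textbf{76}, 571 (1996), arXiv:gr-qc/9601020.

\bibitem{Hod} S. Hod, Phys. Rev. D \textbf{84}, 124030 (2011),
arXiv:1112.3286.

\bibitem{Hay} S. A. Hayward, Phys. Rev. Lett. \textbf{81}, 4557 (1998),
arXiv:gr-qc/9807003.

\bibitem{KWY} M. Khuri, G. Weinstein and S. Yamada, arXiv:1409.3271.

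\bibitem{McC} S. McCormick, arXiv:1907.07967.

\bibitem{MY} Z.-F. Mai and R.-Q. Yang, arXiv:2101.00026.

\bibitem{Rio} M. Riojas, arXiv:2606.30798.

\bibitem{Ein} A. Einstein, Ann. Math. \textbf{40}, 922 (1939).

\bibitem{PSP} T. Pitre, B. Schneider and E. Poisson, arXiv:2604.05980.

\end{thebibliography}

\end{document}
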